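\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orb}{\overline{O}}
\newcommand{\abp}{p^{\mathrm{ab}}}
\newcommand{\mabp}{p^{*\mathrm{ab}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Abelian maximal pattern complexity]{A short proof of the lower bound for Abelian maximal pattern complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamae, Widmer and Zamboni proved that a recurrent word on $r$ letters which is aperiodic by projection has Abelian maximal pattern complexity at least $(r-1)k+1$. In this paper we give a short, self-contained proof of their theorem, including its statements on equality. The proof rests on the existence of left special factors, and uses neither Ramsey's theorem nor superstationary sets.
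\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite alphabet, let $\N=\{0,1,2,\ldots\}$, and consider an infinite word $\alpha=\alpha_0\alpha_1\alpha_2\cdots\in\A^\N$. A {\it $k$-pattern} is a set $S=\{s_1<\cdots<s_k\}\subset\N$, and the {\it $S$-factors} of $\alpha$ are the words
\[
\alpha[n+S]=\alpha_{n+s_1}\alpha_{n+s_2}\cdots\alpha_{n+s_k}\qquad(n\in\N).
\]
The largest number of $S$-factors, as $S$ ranges over the $k$-patterns, is the {\it maximal pattern complexity} $p^*_\alpha(k)$. It was introduced by Kamae and Zamboni \cite{KZ}, who showed that $p^*_\alpha(k)\geq 2k$ for all $k\geq1$ unless $\alpha$ is eventually periodic.

Larger alphabets allow a better bound under a stronger hypothesis. For $B\subset\A$, write $\one_B(\alpha)$ for the binary word obtained from $\alpha$ by replacing the letters of $B$ by $1$ and the other letters by $0$. One calls $\alpha$ {\it aperiodic by projection} if none of the words $\one_B(\alpha)$ with $\emptyset\neq B\subsetneq\A$ is eventually periodic.

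\begin{thm}[Kamae, Rao \cite{KR}]\label{KR}
If $\#\A=r\geq2$ and $\alpha\in\A^\N$ is aperiodic by projection, then $p^*_\alpha(k)\geq rk$ for all $k\geq1$.
\end{thm}

Two finite words are {\it Abelian equivalent} if one is a rearrangement of the other. Let $\abp_\alpha(S)$ be the number of Abelian classes of $S$-factors of $\alpha$. Its maximum over all $k$-patterns $S$ is the {\it Abelian maximal pattern complexity} $\mabp_\alpha(k)$. Recall that $\alpha$ is {\it recurrent} if each of its factors occurs in it infinitely often. Our purpose is to give a short proof of the following Abelian counterpart of Theorem~\ref{KR}.

\begin{thm}[Kamae, Widmer, Zamboni \cite{KWZ}]\label{main}
Suppose that $\#\A=r\geq2$. Every recurrent word $\alpha\in\A^\N$ which is aperiodic by projection satisfies
\[
\mabp_\alpha(k)\geq(r-1)k+1\qquad(k=1,2,\ldots).
\]
If $r=2$, this is an equality for all such $\alpha$ and all $k$. For every $r$, some such $\alpha$ gives equality at $k=2$.
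\end{thm}

The proof in \cite{KWZ} restricts the whole orbit closure of $\alpha$ to an infinite set of positions, chosen so that the resulting family of words is closed under freezing a letter, that is, repeating it forever. Repeated use of the infinite Ramsey theorem, for subsets of size up to $k+1$, then makes this family $(k+1)$-superstationary: it looks the same through every $(k+1)$-pattern. Next a directed graph on $\A$ is shown to be strongly connected, and from it a second connected graph is derived, whose edges supply the Abelian classes. Zeng, Xue and Zeng have recently obtained analogues of Theorem~\ref{main} for two-dimensional words \cite{ZXZ1} and for all recurrent aperiodic words \cite{ZXZ2}. Both papers rely on the Ramsey extraction of \cite{KWZ}, and we know of no earlier proof which avoids it.

Here we work with only finitely many points of the orbit closure, selected before any positions are chosen. The pigeonhole principle is enough to make these points constant along a sequence of return times of $\alpha$. If one of them begins with $a$ and reads $b$ at those times, then its prefixes produce all the words $b^ha^{k-h}$ (Lemma~\ref{stairs}). Left special factors provide points for which the pairs $\{a,b\}$ connect the alphabet (Lemma~\ref{pair}).

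Several ingredients are borrowed. From \cite{KWZ} we take the use of recurrence to produce constant tails, the final count over the edges of a connected graph, and the example for $k=2$. Lemma~\ref{pair} is the classical existence of asymptotic pairs, by an argument going back to Morse and Hedlund \cite{MH}. It is also well known that such pairs prevent all points of an infinite subshift from returning along the same times; compare \cite{AGW}. The alternating choices in Lemma~\ref{stairs} are the usual way of extracting a triangular array from two iterated limits, familiar from Grothendieck's double limit criterion \cite{Gr}. Our contribution is to observe that these two lemmas suffice. None of the cited results is used in the proofs.

\section{Background \& notation}

We give $\A^\N$ the product topology, for which it is compact and metrizable. The shift $T$ is defined by $(T\omega)_n=\omega_{n+1}$, and $\orb(\alpha)$ is the closure of $\{T^n\alpha:n\in\N\}$. A finite word {\it occurs at position $n$} in $\alpha$ if it is a prefix of $T^n\alpha$, and is then called a {\it factor} of $\alpha$. Thus every prefix of a point of $\orb(\alpha)$ occurs in $\alpha$.

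A factor $u$ of a binary word $\beta$ is {\it left special} if both $0u$ and $1u$ are factors of $\beta$. For an infinite set $\NN=\{N_1<N_2<\cdots\}\subset\N$ we write $\alpha[n+\NN]=\alpha_{n+N_1}\alpha_{n+N_2}\cdots$, and for a letter $a$ we write $a^\infty=aaa\cdots$.

\section{Asymptotic pairs \& return times}

\begin{lemma}\label{pair}
Let $\alpha\in\A^\N$ and $B\subset\A$ be such that $\beta=\one_B(\alpha)$ is not periodic. Then there exist $x,y\in\orb(\alpha)$ such that $\one_B(x)$ and $\one_B(y)$ differ at position $0$ and nowhere else.
\end{lemma}

\begin{proof}
We first check that $\beta$ has a left special factor $u_m$ of each length $m\geq1$. Let $w_n$ be the factor of length $m$ at position $n$. Among any $2^m+1$ consecutive words $w_n$ two are equal, so for some $1\leq q\leq2^m$ we have $w_n=w_{n+q}$ for infinitely many $n$. If no $w_n$ were left special, then $w_n=w_{n+q}$ with $n\geq1$ would imply $w_{n-1}=w_{n-1+q}$. The equality would then hold for all $n$, and $\beta$ would be periodic.

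Now let $1u_m$ and $0u_m$ occur in $\beta$ at positions $i_m$ and $j_m$, and take for $(x,y)$ the limit of a convergent subsequence of $(T^{i_m}\alpha,T^{j_m}\alpha)_{m\geq1}$.
\end{proof}

\begin{lemma}\label{stairs}
Let $\alpha\in\A^\N$ be recurrent and let $W\subset\orb(\alpha)$ be finite. Then there exists an infinite set $\NN=\{N_1<N_2<\cdots\}$ of positive integers such that, for every $\omega\in W$ and $h\geq0$, some $n\in\N$ satisfies
\[
\alpha[n+\NN]=b^ha^\infty,\qquad\text{where }a=\omega_0\text{ and }b=\omega_{N_1}.
\]
\end{lemma}

\begin{proof}
By recurrence there is a set $D=\{d_1<d_2<\cdots\}$ of positive integers such that the prefix of $\alpha$ of length $j$ occurs at position $d_j$ for every $j$. Hence, for each $n\in\N$,
\begin{equation}\tag{$*$}
\alpha_{n+d}=\alpha_n\quad\text{for all sufficiently large }d\in D.
\end{equation}
The tuple $(\omega_d)_{\omega\in W}$ takes finitely many values as $d$ varies. Replacing $D$ by an infinite subset, which preserves $(*)$, we may assume that every $\omega\in W$ is constant on $D$.

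Put $N_0=0$. Given $N_h$, choose for each $\omega\in W$ a position $n(\omega,h)$ at which the prefix $\omega_0\omega_1\cdots\omega_{N_h}$ occurs in $\alpha$. Then use $(*)$ to choose $N_{h+1}\in D$, larger than $N_h$, such that $\alpha_{n+N_{h+1}}=\alpha_n$ for each of the finitely many positions $n=n(\omega,g)$ with $\omega\in W$ and $g\leq h$.

This defines $\NN=\{N_1<N_2<\cdots\}\subset D$, and for $n=n(\omega,h)$ we have
\[
\alpha_{n+N_i}=
\begin{cases}
\omega_{N_i}=\omega_{N_1}&\text{if }1\leq i\leq h,\\
\alpha_n=\omega_0&\text{if }i>h,
\end{cases}
\]
which is the assertion.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $B$ with $\emptyset\neq B\subsetneq\A$, take two points $x^B,y^B$ as in Lemma~\ref{pair}. Let $W$ be the finite set of all these points, and let $\NN$ be given by Lemma~\ref{stairs}. Consider the graph with vertex set $\A$ and edge set
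\[
F=\bigl\{\{\omega_0,\omega_{N_1}\}:\omega\in W,\ \omega_0\neq\omega_{N_1}\bigr\}.
\]
The letters of $x^B$ and $y^B$ lie on opposite sides of the partition $\{B,\A\setminus B\}$ at position $0$, and on the same side at position $N_1$. So one of these two points gives an edge between $B$ and $\A\setminus B$. As $B$ is arbitrary, the graph is connected. In particular $\#F\geq r-1$, and every letter lies on an edge.

Let $S=\{N_1,\ldots,N_k\}$. By Lemma~\ref{stairs}, each edge can be written as $\{a,b\}$ in such a way that all the words
\[
b^ha^{k-h}\qquad(0\leq h\leq k)
\]
are $S$-factors of $\alpha$. The values $h=0$ and $h=k$ give, over all edges, the $r$ constant words. The other values give, for each edge, $k-1$ Abelian classes whose set of letters is exactly that edge. Therefore
\[
\mabp_\alpha(k)\geq\abp_\alpha(S)\geq r+(r-1)(k-1)=(r-1)k+1.
\]

For $r=2$ equality follows, since the binary words of length $k$ form only $k+1$ Abelian classes.

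It remains to attain the bound at $k=2$. Let $\A=\mathbb{Z}/r\mathbb{Z}$, let $\tau(m)$ be the exponent of $2$ in the positive integer $m$, and put $\alpha_n=\tau(n+1)\bmod r$. This word is recurrent, because $\tau(m+2^j)=\tau(m)$ for $1\leq m<2^j$. For any $q\geq1$, the positions $2^jq-1$ $(j\in\N)$ are congruent modulo $q$ and carry the letters $j+\tau(q)\bmod r$, so each letter appears at infinitely many of them. Thus $q$ is not an eventual period of any $\one_B(\alpha)$ with $\emptyset\neq B\subsetneq\A$, and $\alpha$ is aperiodic by projection.

Given $S=\{s<t\}$, put $c=\tau(t-s)\bmod r$. If $\tau(n+s+1)$ and $\tau(n+t+1)$ are different, the smaller of them equals $\tau(t-s)$. So every $S$-factor is constant or contains the letter $c$, which leaves at most $r+(r-1)$ Abelian classes. Together with the lower bound, this gives $\mabp_\alpha(2)=2r-1$.
\end{proof}

\begin{remark}
The set $\NN$ and the graph $(\A,F)$ do not depend on $k$. Moreover, restricting the words $b^ha^\infty$ $(h\geq0)$ to any $k$ coordinates gives all the words $b^ga^{k-g}$ $(0\leq g\leq k)$. The proof therefore yields a single infinite set $\NN$ such that
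\[
\abp_\alpha(S)\geq(r-1)\,\#S+1
\]
for every non-empty finite $S\subset\NN$.
\end{remark}

\end{document}
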